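\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\io}{\int_\Omega}
\newcommand{\fhi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\hb}{\widehat\beta}
\newcommand{\hl}{\underline h}
\newcommand{\hu}{\overline h}
\newcommand{\kl}{\underline k}
\newcommand{\ku}{\overline k}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
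\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Exponential attractor and uniform positivity for a Cahn-Hilliard-chemotaxis model with arbitrary logistic degradation, up to dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cahn-Hilliard system with a singular potential, coupled with a Keller-Segel equation with logistic degradation for a nutrient $\sigma$. Schimperna and Segatti constructed its global attractor in dimension $d\le3$ when the chemotactic coefficient is small compared with the degradation. We remove this restriction and reach all dimensions $d\le5$. At every positive time the solutions obey bounds that do not depend on the initial data. The global attractor has finite fractal dimension and lies in an exponential attractor, for an arbitrary maximal monotone graph in the potential. If $d\le4$, every weak solution is regular at positive times, so these sets attract all weak solutions. We also prove that a nontrivial nutrient stays away from zero uniformly in time, which answers a question of Schimperna and Segatti. The main tool is a nonlinear estimate, valid in every dimension, showing that $\sigma$ is as summable as the chemical potential.
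\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 35B41, 35B45, 35B65, 35K35, 35Q92, 92C17.

\section{Introduction}

Let $\Omega\subset\RR^d$, $d\ge2$, be a bounded connected open set with smooth boundary. This paper is concerned with the long-time behavior of the system
\begin{align}
&\fhi_t-\Delta\mu=0,\label{CH1}\\
&\mu=-\Delta\fhi+\eta-\lambda\fhi-\chi\sigma,\qquad \eta\in\beta(\fhi),\label{CH2}\\
&\sigma_t-\Delta\sigma+\chi\dive(\sigma\nabla\fhi)=R:=-h(\sigma,\fhi)\sigma^2+k(\sigma,\fhi)\sigma,\label{nutr}
\end{align}
under homogeneous Neumann conditions. In tumor modeling, $\fhi$ distinguishes cancerous from healthy tissue, $\mu$ is its chemical potential, and $\sigma\ge0$ is a nutrient drawn towards the tumor with strength $\chi>0$. The monotone graph $\beta$ confines $\fhi$ to $[-1,1]$; the logarithmic and double obstacle potentials are the basic examples. The coefficients $h,k$ lie between positive constants, and $\hl$ denotes the lower bound of $h$.

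The analysis of this coupling was started by Rocca, Schimperna and Signori \cite{RSS}. For hydrodynamic versions, Giorgini, He and Wu obtained weak solutions for any $\chi$ when $d\le3$, and uniqueness and regularity when $d=2$ \cite{GHW,GHW2}. Without degradation, Lasarzik, Rocca and Schimperna \cite{LRS} proved, for $d\le3$, global existence of weak solutions, local existence of strong ones, and weak-strong uniqueness.

Our starting point is the work of Schimperna and Segatti \cite{SS}. Assuming
\begin{equation}\label{small}
d\le3\qquad\text{and}\qquad\chi^2\le3\hl,
\end{equation}
they proved well-posedness for $\sigma_0\in H^{1/2}(\Omega)$, and existence and regularity of the global attractor \cite[Theorems 2.4, 2.8, 2.9]{SS}. When $\ln\sigma_0\in L^1(\Omega)$, they also bounded $\sigma$ from below on compact subintervals of $(0,\infty)$. They asked whether this bound is uniform in time, and whether it holds on the attractor \cite[Theorem 2.11, Remark 2.12]{SS}.

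We keep their assumptions on $h,k,\beta$ and improve these results in four respects.
\begin{itemize}
\item Condition \eqref{small} is replaced by $d\le5$, with no relation between $\chi$ and $\hl$. Moreover, the whole phase space is mapped into a compact set at any positive time.
\item The global attractor is finite-dimensional, and there is an exponential attractor.
\item For $d\le4$, all weak solutions become regular instantly. No energy inequality or initial condition is required.
\item The lower bound on $\sigma$ is uniform in time whenever $\sigma\not\equiv0$. We identify the part of the attractor on which a uniform lower bound holds, and describe the rest.
\end{itemize}
By contrast, weak quadratic degradation does not prevent blow-up for a parabolic-elliptic Keller-Segel system in dimension five \cite{Fu}.

The core of the paper is the estimate
\begin{equation}\label{CZ0}
\|\sigma\|_{L^q(\Omega\times(t_1+\rho,t_2))}\le C\big(\rho^{-1}+\|\mu\|_{L^q(\Omega\times(t_1,t_2))}\big),\qquad 3\le q<\infty,
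\end{equation}
which holds for all $d$ and $\chi$ (Proposition \ref{pr:CZ}). Cross-diffusion and degradation have the same scaling, so \eqref{CZ0} cannot come from comparing their sizes. The idea is as follows. For $\sigma$ to concentrate at a point, $\fhi$ must oscillate there on many scales. If $\mu$ is negligible, each such scale carries a definite amount of nutrient, part of which survives until the time of concentration. Together these contributions push $\fhi$ close to its upper bound $1$, and then $\fhi$ no longer oscillates.

Several tools are borrowed. The one-sided bound for $\eta$, the $L^p$-estimate with $p$ near $1$ and the contraction estimate in dual norms come from \cite{RSS,SS}. We also use backward heat kernels as weights, as in \cite{GK}, Moser's logarithmic estimate \cite{Mo}, and Hedberg's pointwise interpolation \cite{Hed}. For persistence in Keller-Segel systems with logistic source, see \cite{TW,IS}.

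Finite-dimensionality for singular potentials usually relies on smoothness of $\beta$ or on separation from the pure phases \cite{MZ,He}. For second order equations it can be obtained from $L^1$-estimates \cite{SZ,PPZ}. Here we use only the energy inequality for differences of solutions. That such an inequality can suffice is also observed in \cite{Ent}, and we claim no priority for this principle; we include a short proof of the form we need.

The paper is organized as follows. Section \ref{sec:main} contains the assumptions and statements. The a priori estimates are proved in Section \ref{sec:apriori}, and well-posedness in Section \ref{sec:uni}. The attractors are built in Section \ref{sec:attr}, and positivity is treated in Section \ref{sec:pos}.

\section{Assumptions and main results}\label{sec:main}

We write $H=L^2(\Omega)$, $V=H^1(\Omega)$ and $W=\{v\in H^2(\Omega):\partial_nv=0\}$. The norms of $L^q(\Omega)$ and $H$ are $\|\cdot\|_q$ and $\|\cdot\|$, and $v_\Omega$ is the mean of $v$. On the space $V_0'$ of functionals with zero mean we use the norm $\|v\|_*=\|\nabla\cN v\|$, where $\cN$ is the inverse of the Neumann operator $-\Delta$.

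\smallskip\noindent{\bf Assumption (A1).}
The functions $h,k\in C^1([0,\infty)\times[-1,1])$ have bounded gradients, and $0<\hl\le h\le\hu$, $0<\kl\le k\le\ku$.

\smallskip\noindent{\bf Assumption (A2).}
The graph $\beta=\partial\hb$ is maximal monotone, the closure of its domain is $[-1,1]$, and $0\in\beta(0)$, $\hb(0)=0$. Its minimal section is denoted by $\beta^0$.

\smallskip
These assumptions are in force throughout, and $\lambda\ge0$, $\chi>0$, $m\in(-1,1)$ are arbitrary fixed numbers. The letters $c,C$ denote positive constants and $Q$ denotes a nondecreasing function. Unless stated otherwise, they depend only on these data, on $\Omega$ and on the exponents involved, and \emph{never on the solution}.

\begin{definition}
A pair $(\fhi,\sigma)$ is a \emph{weak solution} on $(0,T)$, $T\le\infty$, if $\fhi_\Omega=m$, $\sigma\ge0$, and there are $\mu,\eta$ such that, for every compact interval $J\subset(0,T)$,
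\[
\fhi\in H^1(J;V')\cap L^2(J;W),\quad \mu\in L^2(J;V),\quad
\sigma\in L^2(J;H)\cap L^{4/3}(J;W^{1,4/3}(\Omega)),
\]
\eqref{CH1} holds in $V'$, \eqref{CH2} holds almost everywhere, and
\[
\ddt\io\sigma\xi+\io(\nabla\sigma-\chi\sigma\nabla\fhi)\cdot\nabla\xi=\io R\xi
\quad\text{in }\mathcal D'(0,T),\ \text{for all }\xi\in C^1(\overline\Omega).
\]
It is \emph{regular} if also $\sigma\in L^\infty(J;L^q(\Omega))$ for all such $J$ and all $q<\infty$.
\end{definition}

The condition on $\nabla\sigma$ holds, for instance, if $\sigma$ and $\nabla\sqrt\sigma$ are square summable. Uniqueness always refers to $(\fhi,\sigma)$, since $\mu_\Omega$ need not be determined when $\beta$ is multivalued.

\smallskip\noindent{\bf Phase space.}
As in \cite{RS,SS}, let $\Phi_m=\{\fhi\in V:\hb(\fhi)\in L^1(\Omega),\ \fhi_\Omega=m\}$, with
\[
\dist(\fhi_1,\fhi_2)=\|\fhi_1-\fhi_2\|_V+\|\hb(\fhi_1)-\hb(\fhi_2)\|_1 .
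\]
We set
\[
(q_0,q_1,r)=(3,6,6)\ \text{ if }d\le3,\qquad
(q_0,q_1,r)=\Big(\infty,\frac{2d}{d-2},10\Big)\ \text{ if }d=4,5,
\]
and $\cX=\Phi_m\times\{\sigma\in L^{q_0}(\Omega):\sigma\ge0\}$. For $d\le3$, this contains the phase space of \cite{SS}.

\begin{theorem}\label{th:well}
Let $2\le d\le5$.

{\rm(a)} For each $(\fhi_0,\sigma_0)\in\cX$ there is exactly one weak solution on $(0,\infty)$ that tends to $(\fhi_0,\sigma_0)$ in $V'\times V'$ as $t\searrow0$ and has $\sigma\in L^4(0,T;L^r(\Omega))$ for all finite $T$. It is regular, and
\[
\fhi\in C([0,T];\Phi_m),\qquad\mu\in L^2(0,T;V),\qquad\sigma\in C([0,T];H)\cap L^2(0,T;V).
\]
These solutions define a semigroup $S(t)$ on $\cX$.

{\rm(b)} Every regular solution extends to $(0,\infty)$, is a trajectory of $S$ from any positive time on, and satisfies
\begin{equation}\label{univ}
\|\fhi(t)\|_{W^{2,q_1}}+\|\beta^0(\fhi(t))\|_{q_1}+\|\sigma(t)\|_{H^2}+\|\sigma(t)\|_\infty\le Q(1/t)\qquad\text{for all }t>0.
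\end{equation}
\end{theorem}

Compactness, dimension and attraction will refer to the distance
\[
\mathbf d\big((\fhi_1,\sigma_1),(\fhi_2,\sigma_2)\big)=\dist(\fhi_1,\fhi_2)+\|\sigma_1-\sigma_2\|_V+\|\sigma_1-\sigma_2\|_\infty,
\]
which is stronger than that of $\cX$ and than the one used in \cite{SS}.

\begin{theorem}\label{th:attr}
Let $2\le d\le5$. There are compact sets $\cA\subset\cM\subset\cX$ of finite fractal dimension, bounded in the norms of \eqref{univ}, with the following properties. The set $\cA$ is the global attractor: $S(t)\cA=\cA$ for $t\ge0$, and $\cA$ attracts all of $\cX$ uniformly. The set $\cM$ is an exponential attractor: $S(t)\cM\subset\cM$ for $t\ge0$, and every regular solution satisfies
\begin{equation}\label{expattr}
\mathbf d\big((\fhi(t),\sigma(t)),\cM\big)\le Ce^{-ct}\qquad\text{for all }t\ge1.
\end{equation}
\end{theorem}

\begin{theorem}\label{th:weak}
If $2\le d\le4$, every weak solution is regular. In particular, it satisfies \eqref{univ} and \eqref{expattr}.
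\end{theorem}

\begin{theorem}\label{th:pos}
Let $2\le d\le5$. There are $C_0,\delta>0$ with the following properties.

{\rm(a)} Every regular solution with $\sigma\not\equiv0$ has $\inf_{\Omega\times[\tau,\infty)}\sigma>0$ for all $\tau>0$. For $t\ge1$,
\begin{equation}\label{lower}
\max_{\overline\Omega}\sigma(t)\le C_0\min_{\overline\Omega}\sigma(t),\qquad
\min_{\overline\Omega}\sigma(t)\ge\delta\min\{1,e^{\kl t}\sigma_\Omega(1)\}.
\end{equation}

{\rm(b)} There is a compact invariant set $\cA_+\subset\cA$, on which $\sigma\ge\delta$, that attracts every such solution. The set $\cA_0=\cA\cap\{\sigma=0\}$ is nonempty. The remainder $\cA\setminus(\cA_0\cup\cA_+)$ is nonempty too, and each of its points lies on a complete trajectory going from $\cA_0$ to $\cA_+$.
\end{theorem}

Thus the first question of \cite[Remark 2.12]{SS} has a positive answer. As for the second, each nonzero nutrient state in $\cA$ is separated from zero, but not uniformly over $\cA$.

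\begin{remark}
We do not settle the case $d\ge6$, the regularity of all weak solutions for $d=5$, or uniqueness for data that merely have finite energy. The function $Q$ and the dimension bound are not optimized.
\end{remark}

We close this section with the known results we shall use. Put $\Omega_\ell=\Omega\cap B(x_0,\ell)$ for $x_0\in\overline\Omega$.

\smallskip\noindent{\bf (T1) Heat kernel} \cite{EI,CK}. The Neumann heat semigroup $P_s$ has a symmetric kernel $K_s$ which satisfies, for $0<s\le2$,
\[
cs^{-d/2}e^{-C|x-y|^2/s}\le K_s(x,y),\qquad
K_s+s^{1/2}|\nabla K_s|+s|\Delta K_s|\le Cs^{-d/2}e^{-c|x-y|^2/s}.
\]

\noindent{\bf (T2) Poincar\'e and Sobolev inequalities.} For small $\ell$, uniformly in $x_0$, the set $\Omega_\ell$ is star-shaped with respect to a ball of radius $c\ell$. Hence it satisfies Poincar\'e's inequality with constant $C\ell$. Also, the embedding $W^{1,1}\subset L^{d/(d-1)}$ applied to $w^2$ gives
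\begin{equation}\label{sob}
\io|\omega|w^2\le C\|\omega\|_d\|w\|\|w\|_V.
\end{equation}

\noindent{\bf (T3) Fefferman-Phong inequality} \cite{Fe,CF}. Let $1<p\le3/2$, $\ell_0\le1$ and $\omega\ge0$. If $\ell^{2p-d}\int_{\Omega_\ell}\omega^p\le\kappa^p$ for all $x_0$ and all $\ell\le\ell_0$, then
\[
\io\omega w^2\le C\kappa\big(\|\nabla w\|^2+\ell_0^{-2}\|w\|^2\big)\qquad\text{for all }w\in V.
\]
This follows from the inequality in $\RR^d$, $d\ge3$, by extension and a partition of unity at scale $\ell_0$. For $d=2$ one applies it on $\Omega\times(0,1)$.

\smallskip\noindent{\bf (T4) Linear parabolic equations} \cite{AS}. Let $d\le5$. Let $\sigma\ge0$ be an energy solution of $\sigma_t-\dive(\nabla\sigma-\sigma b)=b_0\sigma$, with zero flux, on $Z=\Omega\times(t-2\tau,t)$. Suppose $\|b\|_{L^8(Z)}+\|b_0\|_{L^4(Z)}\le N$; note that $8>d+2$. Then, with $\alpha\in(0,1)$ and $C$ depending only on $N,\tau,\Omega$,
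\[
\|\sigma(t)\|_{C^\alpha(\overline\Omega)}\le C\|\sigma\|_{L^2(Z)},\qquad
\max_{\overline\Omega}\sigma(t-\tau)\le C\min_{\overline\Omega}\sigma(t).
\]
The interior estimates of \cite{AS} give this by flattening the boundary, even reflection, and a chain of cylinders.

\section{A priori estimates and dissipativity}\label{sec:apriori}

In Subsections \ref{ss:uni}--\ref{ss:CZ} the dimension $d\ge2$ is arbitrary. Differential inequalities are meant in integrated form.

\subsection{One-sided estimates and renormalization}\label{ss:uni}

Consider a weak solution and set $g=1+\lambda+|\mu|+\eta_-$, where $\eta_-=\max\{-\eta,0\}$. Since $|\fhi|\le1$ and $\eta\fhi\ge0$, at almost every time
\begin{equation}\label{one}
-\Delta\fhi\le\chi\sigma+g,\qquad-\fhi\Delta\fhi\le\chi\sigma+g.
\end{equation}
Moreover, for $2\le q\le\infty$,
\begin{equation}\label{ell}
\|g\|_q\le C(1+\|\mu\|_q),\qquad\|\eta\|_q+\|\Delta\fhi\|_q\le C(1+\|\mu\|_q+\|\sigma\|_q).
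\end{equation}
Indeed, if $\gamma$ is bounded, continuous and nondecreasing, then $\gamma(\eta)\in\partial j(\fhi)$ for a convex Lipschitz function $j$. By Jensen's inequality, $\io(\fhi-P_s\fhi)\gamma(\eta)\ge\io(j(\fhi)-j(P_s\fhi))\ge0$, so $-\io\gamma(\eta)\Delta\fhi\ge0$. Now test \eqref{CH2} by truncations of $-\eta_-^{q-1}$ and of $|\eta|^{q-2}\eta$. In the first case the term with $\sigma$ has a favorable sign. The case $q=\infty$ follows in the limit.

For $\eps\in(0,1/2)$ let $u=(1-\eps-\fhi)_+$ and $b_\eps=1+\max\beta(1-\eps)$. Where $u>0$ we have $-\Delta\fhi\ge\chi\sigma-b_\eps g$. Kato's inequality and the chain rule then give, in the weak Neumann sense,
\begin{equation}\label{sub}
\Delta u\ge-b_\eps g,\qquad\tfrac12\Delta u^2\ge|\nabla u|^2+\chi\sigma u-2b_\eps g.
\end{equation}

\begin{lemma}
We have $\sigma\in C((0,T);L^1(\Omega))$. Let $\Psi\in C^1([0,\infty))$ be convex, with $\Psi'$ bounded and absolutely continuous. Then, for every Lipschitz function $\zeta(x,t)\ge0$,
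\begin{equation}\label{ren}
\ddt\io\Psi(\sigma)\zeta+\io\Psi''(\sigma)|\nabla\sigma|^2\zeta
\le\io\big(\Psi(\sigma)\zeta_t-\nabla\Psi(\sigma)\cdot\nabla\zeta+f\Psi'(\sigma)\zeta\big),
\end{equation}
where $f=R-\chi\nabla\sigma\cdot\nabla\fhi-\chi\sigma\Delta\fhi$.
\end{lemma}

\begin{proof}
Since $\|\nabla\fhi\|_4^2\le C\|\fhi\|_\infty\|\fhi\|_{H^2}$, we have $f\in L^1(\Omega\times J)$ for compact $J$. As $\sigma$ solves the Neumann problem $\sigma_t-\Delta\sigma=f$, Duhamel's formula gives the continuity. The function $P_s\sigma$ is smooth in space and solves the same problem with source $P_sf$, so it satisfies the corresponding version of \eqref{ren} with equality. Let $s\searrow0$. The second term is lower semicontinuous, being a weighted Dirichlet integral of $\int_0^\sigma\sqrt{\Psi''}$. All other terms converge.
\end{proof}

For $q>1$, let $\sigma_n=\min\{\sigma,n\}$ and $\Psi_n(s)=q\int_0^s\min\{s',n\}^{q-1}\,ds'$. Then
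\[
\sigma\Psi_n'(\sigma)-\Psi_n(\sigma)=(q-1)\sigma_n^q,\qquad\sigma_n^q\le\Psi_n(\sigma)\le\sigma\Psi_n'(\sigma)\le q\Psi_n(\sigma).
\]
For smooth $\zeta\ge0$ with $\partial_n\zeta=0$, integration by parts in \eqref{ren} and \eqref{one} give
\begin{multline}\label{trunc}
\ddt\io\Psi_n(\sigma)\zeta+\frac{4(q-1)}q\io|\nabla\sigma_n^{q/2}|^2\zeta+q\hl\io\sigma^2\sigma_n^{q-1}\zeta\\
\le\io\Psi_n(\sigma)\big(\zeta_t+\Delta\zeta+\chi\nabla\fhi\cdot\nabla\zeta+q\ku\zeta\big)+(q-1)\chi\io(\chi\sigma+g)\sigma_n^q\zeta.
\end{multline}
From now on we fix
\[
p=1+\min\{1/4,\ \hl/(2\chi^2)\}.
\]
We call a weak solution \emph{admissible} if, locally in time, $\sigma\in L^\infty(L^q)$ for some $q>p$ and $g\sigma^p\in L^1(L^1)$. Regular solutions are admissible. For an admissible solution, $\sigma$ is continuous in $L^p(\Omega)$. Moreover, \eqref{trunc} with $q=p$, $\zeta=1$ shows that $\sigma^{p+1}$ and $|\nabla\sigma^{p/2}|^2$ are summable locally in time. We may thus let $n\to\infty$ and obtain
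\begin{equation}\label{Lp}
\ddt\io\sigma^p\zeta+c\io\big(|\nabla\sigma^{p/2}|^2+\sigma^{p+1}\big)\zeta
\le\io\sigma^p\big(\zeta_t+\Delta\zeta+\chi\nabla\fhi\cdot\nabla\zeta\big)+C\io g\sigma^p\zeta.
\end{equation}

\subsection{Weighted estimates}

Fix $x_0\in\overline\Omega$. For $0<\tau\le1$ define
\[
\zeta_\tau(x)=\int_0^1K_{\tau+s}(x_0,x)\frac{\sqrt\tau\,ds}{\sqrt s\,(\tau+s)},\qquad D_\tau(x)=(\tau+|x-x_0|^2)^{1/2}.
\]
Then $\partial_n\zeta_\tau=0$, $c\le\io\zeta_\tau\le\pi$, and
\begin{equation}\label{zeta}
c\frac{\sqrt\tau}{D_\tau^{d+1}}\le\zeta_\tau\le C\frac{\sqrt\tau}{D_\tau^{d+1}},\qquad
D_\tau|\nabla\zeta_\tau|+D_\tau^2|\Delta\zeta_\tau|\le C\zeta_\tau,\qquad
\Delta\zeta_\tau-\partial_\tau\zeta_\tau\le\frac{\zeta_\tau}{2\tau}.
\end{equation}
The first two properties follow by integrating (T1); for the lower bound, restrict to $s$ comparable to $D_\tau^2$. The third holds because $\partial_\tau\ln(\sqrt\tau/(\tau+s))\ge-1/(2\tau)$.

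We measure the size of $\sigma$ and the oscillation of $\fhi$ at the scale $\sqrt\tau$ by
\[
y(t,\tau)=\io(\tau\sigma(t))^p\zeta_\tau,\qquad\Theta(t,\tau)=\min_{|a|\le1}\io|\fhi(t)-a|\zeta_\tau\le\pi.
\]
Let $M_x$ and $M_t$ be the Hardy-Littlewood maximal operators in space and in time, acting on functions extended by zero.

\begin{lemma}
At almost every time, for all $\eps\in(0,1/2)$ and $\tau\le1$,
\begin{align}
\Theta(t,\tau)&\le C\eps+C_\eps\,\tau\io(\sigma+g)(t)\zeta_\tau&&\text{for all }x_0,\label{osc}\\
|\nabla\fhi(x_0,t)|&\le C\big(\tau^{-1/2}\Theta(t,\tau)+\tau^{1/2}M_x(\Delta\fhi)(x_0,t)\big)&&\text{for a.e. }x_0.\label{hed}
\end{align}
\end{lemma}

\begin{proof}
Since $g\ge1$, in \eqref{osc} we may assume $s_0:=\eps^{-4}\tau\le1$. The function $\fhi+u$ takes values in $[1-\eps,1]$. Hence \eqref{one} bounds $\fhi-P_{s_0}\fhi$ from above, and \eqref{sub} bounds it from below:
\[
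|\fhi-P_{s_0}\fhi|\le\eps+\int_0^{s_0}P_s(\chi\sigma+b_\eps g)\,ds.
\]
By \eqref{zeta}, $P_s\zeta_\tau\le e^{Cs/\tau}\zeta_\tau$. So $\io|\fhi-P_{s_0}\fhi|\zeta_\tau$ is bounded by the right-hand side of \eqref{osc}. Next, $|\nabla P_{s_0}\fhi|\le Cs_0^{-1/2}$ and $|P_{s_0}\fhi|\le1$. With $a=P_{s_0}\fhi(x_0)$ this gives
\[
\io|P_{s_0}\fhi-a|\zeta_\tau\le Cs_0^{-1/4}\io|x-x_0|^{1/2}\zeta_\tau\le C(\tau/s_0)^{1/4}=C\eps.
\]
For \eqref{hed}, write $\nabla\fhi=\nabla P_\tau(\fhi-a)-\int_0^\tau\nabla P_s\Delta\fhi\,ds$, with $a$ optimal, and use (T1).
\end{proof}

\begin{lemma}
Let the solution be admissible, and put $w=\sigma^{p/2}\zeta_\tau^{1/2}$, $Y=\|w\|^2$. If $\tau$ is fixed, then
\begin{equation}\label{fixed}
Y'+c\Big(\|w\|_V^2+\io\sigma^{p+1}\zeta_\tau\Big)\le\frac C\tau Y+C\io gw^2.
\end{equation}
Moreover, for $t\ge t'>0$ and $\theta(t)=\min\{1,(t-t')/\tau\}^{p+1}$,
\begin{equation}\label{cut}
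(\theta Y)'+c\,\theta\Big(\|w\|_V^2+\io\sigma^{p+1}\zeta_\tau\Big)\le C\tau^{-p-1}+C\theta\io gw^2.
\end{equation}
If instead $\tau=t_*-t$ for some $t_*$, then
\begin{equation}\label{moving}
Y'\le\Big(\frac58+C_1\Theta(t,\tau)^{2/d}\Big)\frac Y\tau+C\io gw^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=\sigma^{p/2}$ and $F=\io|\nabla\psi|^2\zeta_\tau$, so that $\|w\|_V^2\le2F+CY/\tau$. Let $a$ realize $\Theta$, and put $\omega=|\fhi-a|D_\tau^{-2}$. By \eqref{zeta}, $\|\omega\|_d^d\le C\tau^{-d/2}\Theta$. For any $\kappa>0$, integration by parts and \eqref{sob} yield
\begin{align*}
\Big|\io\psi^2\nabla\fhi\cdot\nabla\zeta_\tau\Big|
&=\Big|\io(\fhi-a)\big(2\psi\nabla\psi\cdot\nabla\zeta_\tau+\psi^2\Delta\zeta_\tau\big)\Big|\\
&\le\kappa F+C_\kappa\io\omega w^2\le2\kappa F+\big(\kappa+C_\kappa\Theta^{2/d}\big)\frac Y\tau.
\end{align*}
Insert this in \eqref{Lp}, take $\kappa$ small and use \eqref{zeta}. This gives \eqref{fixed} and \eqref{moving}. Finally, \eqref{cut} follows from \eqref{fixed} by Young's inequality, since $\theta'+C\theta/\tau\le C\theta^{p/(p+1)}/\tau$.
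\end{proof}

\subsection{Non-concentration of $\sigma$}

For $\tau_0\le1$ and $[t_0-4\tau_0,t_0]\subset(0,T)$, we measure the local influence of $\mu$ by
\[
e(x_0,t_0,\tau_0)=\int_{t_0-3\tau_0}^{t_0}\io g\,\big(1+(\tau_0\sigma)^p\big)\zeta_{\tau_0}.
\]
If $e$ is bounded, \eqref{cut} shows that $y$ is bounded. The next lemma shows that, if $e$ is small, then $y$ is \emph{small} at a lower scale, however large $\chi$ is.

\begin{lemma}\label{le:key}
For every $\kappa>0$ there are $\Lambda>1$ and $e_*>0$ such that, for every admissible solution,
\[
e(x_0,t_0,\tau_0)\le e_*\quad\Longrightarrow\quad y(t_0,\tau_0/\Lambda)\le\kappa.
\]
\end{lemma}

\begin{proof}
We shall choose parameters $\eps,c_1,N,\Lambda,e_*$, in this order. Constants $c,C$ without subscripts are independent of all five. We write $o(1)$ for quantities that tend to zero uniformly as $e_*\to0$, with the other four parameters fixed. Since $g\ge1$, we have $\tau_0=o(1)$. Set
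\[
\tau_1=\tau_0/\Lambda,\qquad I=[\tau_1,\tau_0],\qquad t_\tau=t_0+\tau_1-\tau,\qquad d\nu=d\tau/\tau.
\]
For $\tau\in I$, both $\zeta_\tau$ and $K_\tau(x_0,\cdot)$ are bounded by $C_\Lambda\zeta_{\tau_0}$. Thus \eqref{cut} with $t'=t_\tau-2\tau$ gives, for $e_*$ small,
\begin{equation}\label{typeI}
\sup_{t_\tau-\tau\le t\le t_0}y(t,\tau)+\frac1\tau\int_{t_\tau-\tau}^{t_0}\io(\tau\sigma)^{p+1}\zeta_\tau\le C\qquad(\tau\in I).
\end{equation}
We call $\tau\in I$ \emph{heavy} if $y(t_\tau,\tau)\ge c_1$.

\smallskip\noindent\emph{Step 1: heavy scales persist.} We claim that there are $A,c_3>0$, depending only on $c_1$, such that for heavy $\tau$
\begin{equation}\label{persist}
\tau\sigma(t)\ge c_3\ \text{ on at least half of }\Omega_{A\sqrt\tau},\qquad\text{for every }t\in[t_\tau,t_0].
\end{equation}
In this step $c',C'$ denote constants depending on $c_1$.

By \eqref{fixed} and Gr\"onwall's lemma, $y(t,\tau)\ge cc_1-o(1)$ for $t\in[t_\tau-\tau,t_\tau]$. Combine this with the second bound in \eqref{typeI}, H\"older's inequality and $\int_{\Omega\setminus\Omega_{A\sqrt\tau}}\zeta_\tau\le C/A$. We find $A,c_2$, depending only on $c_1$, such that the fraction $\vartheta(t)$ of $\Omega_{A\sqrt\tau}$ on which $\tau\sigma(t)\ge c_2$ satisfies
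\begin{equation}\label{frac}
\int_{t_\tau-\tau}^{t_\tau}\vartheta(t)\,dt\ge c'\tau.
\end{equation}

Let $\xi$ be a radially nonincreasing cutoff, equal to $1$ on $B(x_0,A\sqrt\tau)$ and supported in the double ball, with $|\nabla\xi|\le C'\tau^{-1/2}$. Let $v=\ln(\tau\sigma+\delta')$ with $0<\delta'\le1$. Use \eqref{ren} with $\Psi(\sigma)=-v$ and $\zeta=\xi^2$, and integrate the term with $\Delta\fhi$ by parts. This gives
\[
\ddt\io v\xi^2\ge\frac12\io|\nabla v|^2\xi^2-C\io\big(|\nabla\xi|^2+(|\nabla\fhi|^2+\sigma)\xi^2\big).
\]
The second inequality in \eqref{one}, tested by $\zeta_\tau$, gives $\io|\nabla\fhi|^2\zeta_\tau\le C\io(\tau^{-1}+\sigma+g)\zeta_\tau$.

Put $L=\io v\xi^2/\io\xi^2$. On each superlevel set of $\xi$, apply (T2) to $v$ minus its mean over $\Omega_{A\sqrt\tau}$. Integrating over the levels yields $\io(v-L)^2\xi^2\le C'\tau\io|\nabla v|^2\xi^2$. With \eqref{typeI}, we conclude that
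\[
L'\ge\frac{c'}\tau\,\vartheta\,(\ln c_2-L)_+^2-b,\qquad\text{where }b\ge0,\quad\int_{t_\tau-\tau}^{t_0}b\le C'.
\]
The function $z(t)=\big(\ln c_2-L(t)-\int_{t_\tau-\tau}^tb\big)_+$ is therefore nonincreasing, and $z'\le-c'\vartheta z^2/\tau$. By \eqref{frac}, $z(t_\tau)\le C'$. Hence $L\ge-C'$ on $[t_\tau,t_0]$, uniformly in $\delta'$. The positive part of $v$ is controlled by \eqref{typeI}. Letting $\delta'\to0$, we see that the mean of $(\ln(\tau\sigma(t)))_-$ over $\Omega_{A\sqrt\tau}$ is at most $C'$. This proves \eqref{persist}.

\smallskip\noindent\emph{Step 2: $\fhi$ oscillates on few scales.} We show that, for suitable $c_1$ and $N$ depending on $\eps$,
\begin{equation}\label{few}
\nu\big\{\tau\in I:\Theta(t_\tau,\tau)>C\sqrt\eps\big\}\le N_1:=1+N+2\ln(1/\eps).
\end{equation}
Call $\tau$ \emph{quiet} if \eqref{sub} and \eqref{osc} hold at time $t_\tau$ and $\tau_0\io g(t_\tau)\zeta_{\tau_0}\le\sqrt{e_*}$. By Chebyshev's inequality, the scales that are not quiet have $\nu$-measure at most $\Lambda\sqrt{e_*}\le1$. If $\tau$ is quiet and not heavy, \eqref{osc} gives
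\[
\Theta(t_\tau,\tau)\le C\eps+C_\eps c_1^{1/p}+o(1)\le C\eps,
\]
by the choice of $c_1$. So \eqref{few} holds if the heavy scales have measure at most $N$.

Otherwise, choose $\bar\tau\in I$ so that the heavy scales in $[\bar\tau,\tau_0]$ have measure exactly $N$. It suffices to prove $\Theta(t_{\tau'},\tau')\le C\sqrt\eps$ for every quiet $\tau'\le\eps^2\bar\tau$. Fix such a $\tau'$. At the single time $t_{\tau'}$, define
\[
U(s)=P_s(u^2)(x_0)\in[0,4],\qquad E(s)=P_s\big(|\nabla u|^2+\chi\sigma u\big)(x_0).
\]
By \eqref{sub} and quietness,
\begin{equation}\label{mono}
U(s_1)+2\int_{s_1}^{s_2}E(s)\,ds\le U(s_2)+o(1)\qquad(\tau_1\le s_1\le s_2\le\tau_0).
\end{equation}
In particular $\int_I\tau E(\tau)\,d\nu\le3$. So some heavy $\tau\in[\bar\tau,\tau_0]$ has $\tau E(\tau)\le3/N$.

Since $t_\tau\le t_{\tau'}\le t_0$, property \eqref{persist} holds for this $\tau$ at time $t_{\tau'}$. On the set appearing there, $u^2\le2\tau\sigma u/c_3$. Choose $A'\ge A$, depending only on $\eps$, so that $K_\tau(x_0,\cdot)$ has mass at most $\eps$ outside $\Omega_{A'\sqrt\tau}$. Poincar\'e's inequality on $\Omega_{A'\sqrt\tau}$ and the two-sided bound in (T1) give
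\[
U(\tau)\le4\eps+C\tau^{-d/2}\int_{\Omega_{A'\sqrt\tau}}u^2
\le4\eps+C_\eps\tau^{1-d/2}\int_{\Omega_{A'\sqrt\tau}}\big(|\nabla u|^2+\sigma u\big)
\le4\eps+C_\eps\tau E(\tau).
\]
Fix $N$ so that the last term is at most $\eps$. By \eqref{mono}, $U\le6\eps$ on $[\tau_1,\bar\tau]$. Splitting the next integral at $s=\bar\tau/2$, we get
\[
\io u^2\zeta_{\tau'}=\int_0^1U(\tau'+s)\frac{\sqrt{\tau'}\,ds}{\sqrt s\,(\tau'+s)}\le6\pi\eps+C(\tau'/\bar\tau)^{1/2}\le C\eps.
\]
As $|\fhi-1|\le u+\eps$, this gives $\Theta(t_{\tau'},\tau')\le C\sqrt\eps$, and \eqref{few} follows.

\smallskip\noindent\emph{Step 3: conclusion.} Fix $\eps$ so that $C_1(C\sqrt\eps)^{2/d}\le1/8$, with $C$ from \eqref{few}. This fixes $N_1$ independently of $\Lambda$. Integrate \eqref{moving}, with $t_*=t_0+\tau_1$, from $t_{\tau_0}$ to $t_0$. By \eqref{few}, the integral of the coefficient of $Y$ is at most $\frac34\ln\Lambda+CN_1$. Hence, by \eqref{typeI},
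\[
y(t_0,\tau_1)\le\Lambda^{3/4-p}e^{CN_1}\big(y(t_{\tau_0},\tau_0)+o(1)\big)\le Ce^{CN_1}\Lambda^{-1/4}.
\]
It remains to take $\Lambda$ large, and then $e_*$ small.
\end{proof}

\subsection{Summability of $\sigma$ in terms of $\mu$}\label{ss:CZ}

\begin{proposition}\label{pr:CZ}
Let $d\ge2$, $3\le q<\infty$, $[t_1,t_2]\subset(0,T)$ and $0<\rho<t_2-t_1\le1$. Write $Z_s=\Omega\times(s,t_2)$. Every regular solution satisfies
\begin{equation}\label{CZ}
\|\sigma\|_{L^q(Z_{t_1+\rho})}+\|\nabla\fhi\|_{L^{2q}(Z_{t_1+\rho})}^2\le C\big(\rho^{-1}+\|\mu\|_{L^q(Z_{t_1})}\big).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that the right-hand side is finite. Extend $g$ by zero outside $Z_{t_1}$ and set
\[
G=\rho^{-1}+M_xg+\big(M_tM_x(g^{p+1})\big)^{1/(p+1)}.
\]
Since $q>p+1$, the maximal theorem and \eqref{ell} bound $\|G\|_{L^q(Z_{t_1})}$ by the right-hand side of \eqref{CZ}.

Let $(x_0,t_0)\in Z_{t_1+\rho/2}$, $G_0=G(x_0,t_0)$ and $\tau_0\le1/(8G_0)$. Then $t_0-4\tau_0>t_1$, and \eqref{zeta} gives
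\[
\int_{t_0-4\tau_0}^{t_0}\io g^{p+1}\zeta_{\tau_0}\le C\tau_0G_0^{p+1}.
\]
Use \eqref{cut} with $t'=t_0-4\tau_0$, applying Young's inequality to $g\sigma^p$. We obtain $\int_{t_0-3\tau_0}^{t_0}\io\sigma^{p+1}\zeta_{\tau_0}\le C\tau_0^{-p}$. H\"older's inequality now yields
\[
e(x_0,t_0,\tau_0)\le C\tau_0G_0.
\]
Also $\io g(t_0)\zeta_\tau\le CG_0$ for all $\tau\le1$. By Lemma \ref{le:key} and \eqref{osc}, for each $\kappa\in(0,1)$ there is therefore $c_\kappa\in(0,1)$ such that
\[
\Theta(t_0,\tau)\le\kappa\qquad\text{for all }\tau\le c_\kappa/G_0.
\]
Choose $\tau=\min\{c_\kappa/G_0,\ \kappa/M_x(\Delta\fhi)(x_0,t_0)\}$ in \eqref{hed}. Then
\[
|\nabla\fhi|^2\le C\kappa M_x(\Delta\fhi)+C_\kappa G\qquad\text{a.e. in }Z_{t_1+\rho/2}.
\]
Since $G\ge g$ almost everywhere, \eqref{ell} gives, for almost every $t\in(t_1+\rho/2,t_2)$,
\begin{equation}\label{gain}
\|\nabla\fhi\|_{2q}^2\le C\kappa\|\sigma\|_q+C_\kappa\|G\|_q.
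\end{equation}
On the other hand, testing \eqref{nutr} by truncations of $\sigma^{q-2}$ yields
\[
\frac1{q-1}\ddt\io\sigma^{q-1}+\hl\io\sigma^q\le C\io\sigma^{q-1}\big(1+|\nabla\fhi|^2\big).
\]
For $\kappa$ small, \eqref{gain} turns this into $\ddt\io\sigma^{q-1}+c\io\sigma^q\le C\io G^q$. Multiply by $\min\{1,2(t-t_1)/\rho-1\}^q$, integrate from $t_1+\rho/2$, and use Young's inequality. This bounds the first term in \eqref{CZ}, and \eqref{gain} then bounds the second.
\end{proof}

\subsection{Dissipative energy estimates}\label{ss:en}

Let $d\le5$ and consider a regular solution. Locally in time, $\sigma\nabla\fhi$ and $R$ belong to $L^2(H)$, so $\sigma\in H^1(V')\cap L^2(V)$. Fix $\tau\in(0,1]$ and write $Q$ for $Q(1/\tau)$. Bounds below hold at times $t\ge\tau$, and on intervals $J\subset[\tau,T)$ of length at most one. As $\tau$ is arbitrary, the time shifts caused by the uniform Gr\"onwall lemma are harmless.

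\smallskip\noindent\emph{First energy estimate.} Integrating \eqref{nutr} gives $\sigma_\Omega'+\hl(\sigma^2)_\Omega\le\ku\sigma_\Omega$. By Jensen's inequality and comparison with the logistic equation,
\begin{equation}\label{mass}
\sigma_\Omega(t)\le C(1+1/t),\qquad\int_J\|\sigma\|^2\le Q.
\end{equation}
Let $\cJ(\fhi)=\frac12\|\nabla\fhi\|^2+\io\hb(\fhi)$. Since $|m|<1$, we have $\eta(\fhi-m)\ge c(|\eta|+\hb(\fhi))-C$. Testing \eqref{CH2} by $\fhi-m$ gives
\[
c\big(\cJ(\fhi)+\|\eta\|_1\big)\le C(1+\sigma_\Omega)+\io\mu(\fhi-m).
\]
The last integral equals $-\frac12\ddt\|\fhi-m\|_*^2$, and it is also at most $C\|\nabla\mu\|$. Using $|\fhi|\le1$ and the mean of \eqref{CH2}, we deduce
\begin{equation}\label{mean}
\int_J\cJ(\fhi)\le Q,\qquad|\mu_\Omega|\le C\big(1+\sigma_\Omega+\|\nabla\mu\|\big).
\end{equation}
Consider the energy
\[
\cE=\cJ(\fhi)-\frac\lambda2\|\fhi\|^2+\io\big((1+\sigma)\ln(1+\sigma)-\sigma-\chi\sigma\fhi\big).
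\]
It lies between $\cJ(\fhi)-C$ and $\cJ(\fhi)+C(1+\|\sigma\|^2)$. Test \eqref{CH1} by $\mu$, using the chain rule for $\cJ$ \cite[Lemme 3.3]{Br}, and test \eqref{nutr} by $\ln(1+\sigma)-\chi\fhi$. With $\mathbf j=\nabla\sigma-\chi\sigma\nabla\fhi$ we get
\begin{equation}\label{energy}
\cE'+\|\nabla\mu\|^2=-\io\frac{\mathbf j\cdot(\mathbf j-\chi\nabla\fhi)}{1+\sigma}+\io R\,\big(\ln(1+\sigma)-\chi\fhi\big)\le\frac{\chi^2}4\|\nabla\fhi\|^2+C.
\end{equation}
By \eqref{mass}, \eqref{mean} and the uniform Gr\"onwall lemma,
\begin{equation}\label{first}
\cJ(\fhi(t))+\int_J\|\mu\|_V^2\le Q.
\end{equation}

\smallskip\noindent\emph{Second energy estimate.} By monotonicity of $\beta$, the difference $(v,s)$ of two pairs solving \eqref{CH1}--\eqref{CH2} satisfies
\begin{equation}\label{diffCH}
\frac12\ddt\|v\|_*^2+\|\nabla v\|^2\le\lambda\|v\|^2+\chi\io sv\le\frac12\|\nabla v\|^2+C\big(\|v\|_*^2+\|s\|_{V'}^2\big).
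\end{equation}
Apply this to difference quotients in time. Locally in time we get $\fhi_t\in L^\infty(V')\cap L^2(V)$, hence $\mu\in L^\infty(V)\cap L^2(H^3)$. The first inequality in \eqref{diffCH} passes to the limit, with $(v,s)=(\fhi_t,\sigma_t)$ and $\|\fhi_t\|_*=\|\nabla\mu\|$. Substitute $\langle\sigma_t,\fhi_t\rangle=-\io\mathbf j\cdot\nabla\fhi_t+\io R\fhi_t$, and add a large multiple of \eqref{nutr} tested by $\sigma$. The result is
\begin{equation}\label{second}
\ddt\big(\|\nabla\mu\|^2+C_2\|\sigma\|^2\big)+\|\nabla\fhi_t\|^2+\|\nabla\sigma\|^2
\le C\big(1+\|\nabla\mu\|^2\big)+C\io\sigma^2\big(|\nabla\fhi|^2+|\fhi_t|\big).
\end{equation}

We close this inequality by means of Proposition \ref{pr:CZ}. For $J=[t_2-\tau,t_2]$ and $t_1\in J$, put
\[
X(t_1)=1+\|\mu\|_{L^\infty(t_1,t_2;V)}+\|\mu\|_{L^2(t_1,t_2;H^3)}<\infty.
\]
Since $d\le5$, we have $H^{5/4}(\Omega)\subset L^4(\Omega)$, so $\|\mu\|_4^4\le C\|\mu\|_V^{7/2}\|\mu\|_{H^3}^{1/2}$. Also $\|\fhi_t\|^2\le C\|\mu\|_V\|\mu\|_{H^3}$. By \eqref{first} and H\"older's inequality,
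\[
\|\mu\|_{L^4(Z_{t_1})}\le QX(t_1)^{5/8},\qquad\|\fhi_t\|_{L^2(Z_{t_1})}\le QX(t_1)^{1/2}.
\]
Estimate \eqref{CZ} with $q=4$ now gives
\[
\int_{Z_{t_1+\rho}}\sigma^2\big(|\nabla\fhi|^2+|\fhi_t|\big)\le Q\rho^{-3}\big(X(t_1)^{15/8}+X(t_1)^{7/4}\big).
\]
Both exponents are less than $2$. Integrate \eqref{second} against a cutoff rising from $0$ to $1$ on $[t_1+\rho,t_1+2\rho]$. With \eqref{mass}, \eqref{mean} and \eqref{first}, we obtain
\[
X(t_1+2\rho)\le Q\rho^{-3/2}X(t_1)^{15/16}\le\tfrac12X(t_1)+Q\rho^{-24}.
\]
The standard iteration lemma \cite[Chapter V, Lemma 3.1]{Gi} yields $X(t_2-\tau/2)\le Q$.

Consequently, \eqref{CZ} bounds $\sigma$ in $L^4$ and $\nabla\fhi$ in $L^8$ of space-time by $Q$. Thus (T4) applies with $b=\chi\nabla\fhi$ and $b_0=k-h\sigma$. Together with \eqref{ell} and \eqref{second}, this gives
\begin{equation}\label{bounds}
\|\sigma\|_\infty+\|\mu\|_V+\|\eta\|_{q_1}+\|\fhi\|_{W^{2,q_1}}+\|\nabla\fhi\|_{10}\le Q,\qquad
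\int_J\big(\|\fhi_t\|_V^2+\|\sigma_t\|_{V'}^2\big)\le Q.
\end{equation}
The first bound holds for almost every $t\ge\tau$. For $\sigma$, $\fhi$ and $\beta^0(\fhi)$ it extends to every $t\ge\tau$ by weak compactness and maximality of $\beta$. By (T4), $\sigma(t)$ is also bounded in a fixed H\"older space for $t\ge1$.

\subsection{Proof of Theorem \ref{th:weak}}

Let $d\le4$ and consider any weak solution. Since $V\subset L^d(\Omega)$, \eqref{ell} shows that $\gamma:=\|g\|_d^2$ is locally summable in time. By \eqref{sob}, for every $\kappa>0$,
\begin{equation}\label{gform}
\io gw^2\le C\gamma^{1/2}\|w\|\|w\|_V\le\kappa\|w\|_V^2+C_\kappa\gamma\|w\|^2.
\end{equation}
Take $\zeta=1$ and $q=2p-1$ in \eqref{trunc}. Since $(q-1)\chi^2\le\hl$, the term with $\chi^2$ is absorbed by the degradation. Apply \eqref{gform} and Gr\"onwall's lemma, starting from a time at which $\sigma\in H$. We get $\sigma^{q/2}\in L^\infty(H)\cap L^2(V)$ locally in time, so the solution is admissible.

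Suppose $\int_{t_0-4\tau_0}^{t_0}\gamma\le1$, and let $w=\sigma^{p/2}\zeta_{\tau_0}^{1/2}$. By \eqref{cut} and \eqref{gform}, on $[t_0-3\tau_0,t_0]$ we have $\sup\|w\|^2+\int\|w\|_V^2\le C\tau_0^{-p}$. Moreover $\io g\zeta_{\tau_0}\le C(\gamma/\tau_0)^{1/2}$. Using \eqref{gform} again,
\[
e(x_0,t_0,\tau_0)\le C\Big(\int_{t_0-4\tau_0}^{t_0}\gamma\Big)^{1/2}.
\]
By Lemma \ref{le:key}, $y(t,\tau)\to0$ as $\tau\to0$, uniformly for $x_0\in\overline\Omega$ and $t$ in a compact interval $J$. By (T3), for each $\kappa>0$ there is $L$, depending on the solution and on $J$, with
\[
\io\sigma(t)w^2\le\kappa\|\nabla w\|^2+L\|w\|^2\qquad(t\in J,\ w\in V).
\]
Now take any $q>1$ and $\zeta=1$ in \eqref{trunc}. Apply this bound and \eqref{gform} to $w=\sigma_n^{q/2}$. Since $\Psi_n(\sigma)^{1+1/q}\le C\sigma^2\sigma_n^{q-1}$, the function $Y_n=\io\Psi_n(\sigma)$ satisfies
\[
Y_n'+cY_n^{1+1/q}\le C(L+\gamma)Y_n\quad\text{on }J.
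\]
Hence $Y_n(t)\le C(t-\min J)^{-q}\exp\big(C\int_J(L+\gamma)\big)$, whatever the initial value. Letting $n\to\infty$ shows that the solution is regular.\qed

\section{Uniqueness and existence}\label{sec:uni}

From now on $d\le5$. We use the Hilbert space $\cH=V_0'\times V'$, with $|(v,s)|^2=\|v\|_*^2+\|s\|_{V'}^2$. We regard $\cX$ as a subset of $\cH$ by subtracting $m$ from $\fhi$.

\smallskip\noindent\emph{Contraction estimate.} Let $(v,s)$ be the difference of two weak solutions with $\sigma_i\in L^4(L^r)$ locally in time. As before, $\sigma_i\in H^1(V')\cap L^2(V)$ locally in time. Test the difference of \eqref{nutr} by $z=(I-\Delta)^{-1}s$:
\[
\frac12\ddt\|s\|_{V'}^2+\|s\|^2=\|s\|_{V'}^2+\chi\io(\sigma_1\nabla v+s\nabla\fhi_2)\cdot\nabla z+\io(R_1-R_2)z.
\]
By (A1), $|R_1-R_2|\le C(1+\sigma_1+\sigma_2)^2(|s|+|v|)$. The choice of $r$ gives
\[
\|\nabla z\|_{2r/(r-2)}\le C\|s\|_{V'}^{1/2}\|s\|^{1/2},\qquad\|z\|_{2r/(r-4)}\le C\|s\|_{V'}.
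\]
Using H\"older's and Young's inequalities and adding \eqref{diffCH}, we obtain
\begin{equation}\label{contr}
\ddt|(v,s)|^2+\tfrac12\big(\|\nabla v\|^2+\|s\|^2\big)\le a(t)|(v,s)|^2,
\end{equation}
where
\[
a=C\big(1+\|\sigma_1\|_r^4+\|\sigma_2\|_r^4+\min\{\|\nabla\fhi_2\|_r^4,\|\nabla\fhi_2\|_\infty^2\}\big).
\]
The solutions constructed below have $\nabla\fhi\in L^2(0,T;L^\infty(\Omega))$. Taking one of them as the second solution, we get the uniqueness in Theorem \ref{th:well}(a).

\smallskip\noindent\emph{Existence for bounded $\sigma_0$.} Let $N=1+\|\sigma_0\|_\infty+\|\sigma_0\|$ and $T\le1$. In this paragraph constants may depend on $N$ and $\cJ(\fhi_0)$. The set
\[
\mathcal K=\big\{\bar\sigma:\ 0\le\bar\sigma\le N,\ \|\bar\sigma\|_{L^2(0,T;V)}\le N,\ \|\bar\sigma_t\|_{L^2(0,T;V')}\le N\big\}
\]
is convex and compact in $L^2(0,T;H)$. For $\bar\sigma\in\mathcal K$, consider \eqref{CH1}--\eqref{CH2} with $\bar\sigma$ in place of $\sigma$. This is the gradient flow in $V_0'$ of a functional that is convex up to a multiple of the squared norm, with forcing in $L^2(0,T;V_0')$. It has a unique solution $\fhi$ starting from $\fhi_0$, and $\sup\cJ(\fhi)+\|\mu\|_{L^2(0,T;V)}\le C$; see \cite[Th\'eor\`eme 3.6]{Br} and \cite{KNP}.

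Applying \eqref{diffCH} to difference quotients, with the weight $t$, gives $\|t^{1/2}\mu\|_{L^2(0,T;H^3)}\le C$. For $d\le5$, Agmon's inequality gives $\|\mu\|_\infty\le C\|\mu\|_V^{1/4}\|\mu\|_{H^3}^{3/4}$. By \eqref{hed}, $\|\nabla\fhi\|_\infty^2\le C(1+\|\Delta\fhi\|_\infty)$. With \eqref{ell} we deduce
\[
\int_0^T\big(\|\mu\|_\infty+\|\Delta\fhi\|_\infty+\|\nabla\fhi\|_\infty^2\big)\le CT^{1/8}.
\]
Therefore the linear Neumann problem
\[
\sigma_t-\Delta\sigma+\chi\dive(\sigma\nabla\fhi)=\big(k(\bar\sigma,\fhi)-h(\bar\sigma,\fhi)\bar\sigma\big)\sigma,\qquad\sigma(0)=\sigma_0,
\]
has a unique energy solution, and $0\le\sigma\le\|\sigma_0\|_\infty\exp(CT^{1/8})$ by the maximum principle. Testing by $\sigma$ shows that $\|\sigma\|_{L^2(0,T;V)}$ and $\|\sigma_t\|_{L^2(0,T;V')}$ are at most $\|\sigma_0\|+CT^{1/2}$. So $\sigma\in\mathcal K$ for small $T$.

The map $\bar\sigma\mapsto\sigma$ is continuous, by \eqref{diffCH}, compactness, and uniqueness for the linear problem. Schauder's theorem gives a local regular solution. Its lifespan depends only on bounds for $\cJ(\fhi_0)$ and $\|\sigma_0\|_\infty$. By \eqref{first} and \eqref{bounds}, it extends to $(0,\infty)$.

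\smallskip\noindent\emph{Existence for $d\le3$ and $\sigma_0\in L^3(\Omega)$.} Consider the solutions with data $(\fhi_0,\min\{\sigma_0,n\})$. By \eqref{energy} and \eqref{mean}, their chemical potentials are bounded in $L^2(0,1;V)$. Put $w=\sigma^{3/2}$. Then \eqref{trunc} with $q=3$ and the embedding $V\subset L^6(\Omega)$ give
\[
\ddt\|w\|^2+c\|w\|_V^2\le C\big(\|w\|^{4/3}+\|g\|_3^2\big)\|w\|^2.
\]
On an interval $(0,T_0)$ independent of $n$, $\sigma$ is thus bounded in $L^\infty(L^3)\cap L^3(L^9)\subset L^4(L^6)$. By \eqref{ell}, $\fhi$ is bounded in $L^2(W^{2,6})$, so $\nabla\fhi$ is bounded in $L^2(L^\infty)$. In turn, $\sigma$ is bounded in $H^1(V')\cap L^2(V)$. Later times are covered by \eqref{bounds}. By \eqref{contr} the sequence converges in $C([0,T];\cH)\cap L^2(0,T;V\times H)$, and its limit is a regular solution.

\smallskip
In both cases $\cJ(\fhi)$ is absolutely continuous on $[0,T]$ by the chain rule. Its two summands are lower semicontinuous in time, so each is continuous. This gives $\fhi\in C([0,T];\Phi_m)$ and completes the proof of Theorem \ref{th:well}(a). The bounds above and \eqref{contr} also show that $S(t)$ is Lipschitz for the norm of $\cH$ on bounded subsets of $\cX$.

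\begin{remark}
For $d\le3$ the phase space of \cite{SS} is preserved. Indeed, $\sigma\mapsto\dive(\sigma\nabla\fhi)$ maps $H$ to $V'$ and $V$ to $H$, with norms at most $C\|\fhi\|_{W^{2,6}}\in L^2(0,T)$. By interpolation it maps $H^{1/2}$ to $(H^{1/2})'$. Also $R\in L^2(0,T;(H^{1/2})')$. Linear theory then gives $\sigma\in C([0,T];H^{1/2})$ if $\sigma_0\in H^{1/2}$. Under \eqref{small}, our $\cA$ is therefore the attractor of \cite{SS}.
\end{remark}

\section{Compactness and construction of the attractors}\label{sec:attr}

\subsection{End of the proof of Theorem \ref{th:well}}

By \eqref{bounds}, a regular solution takes values in $\cX$. By uniqueness it is a trajectory of $S$ from any positive time on, and so it extends globally.

We keep the conventions of Subsection \ref{ss:en}. For the solution and its time translates, the coefficient $a$ in \eqref{contr} is bounded by $Q$. Hence \eqref{contr} and \eqref{bounds} give $\int_J\|\sigma_t\|^2\le Q$. Now test the difference of \eqref{nutr} by $s$, using $\|\nabla\fhi\|_{10}\le Q$ and $\|s\|_{5/2}^2\le C\|s\|\|s\|_V$. This yields
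\[
\ddt\|s\|^2\le Q\big(\|s\|^2+\|v\|_V^2\big),
\]
and therefore $\|\sigma_t\|\le Q$ almost everywhere on $[\tau,\infty)$.

Finally, view \eqref{nutr} as an elliptic equation. Since $\sigma\nabla\fhi$ is bounded in $L^{10}$ and $R-\sigma_t$ in $H$, we get $\|\nabla\sigma\|_{10/3}\le Q$. Then $\dive(\sigma\nabla\fhi)$ is bounded in $H$, so $\|\sigma\|_{H^2}\le Q$. This proves \eqref{univ}.\qed

\subsection{Proof of Theorem \ref{th:attr}}

Let $\cB$ be the closure in $\cH$ of the set of all values taken at times $t\ge1$ by regular solutions. It is bounded in the norms of \eqref{univ}, and its $\sigma$-components are uniformly H\"older continuous. So $\cB$ is a bounded subset of $\cX$ and is compact in $\cH$. By continuity of $S(t)$,
\[
S(t)\cB\subset\cB\quad(t\ge0),\qquad S(1)\cX\subset\cB.
\]
By convexity, $\|\hb(\fhi_1)-\hb(\fhi_2)\|_1\le(\|\beta^0(\fhi_1)\|+\|\beta^0(\fhi_2)\|)\|\fhi_1-\fhi_2\|$. Interpolation then gives $\mathbf d(z_1,z_2)\le C|z_1-z_2|^\alpha$ on $\cB$, for some $\alpha>0$. It is thus enough to work in $\cH$. By \eqref{contr} and the bounds on $\fhi_t$ and $\sigma_t$, the map $(t,z)\mapsto S(t)z$ is Lipschitz on $[0,T]\times\cB$ for every $T$. In particular,
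\[
\cA=\bigcap_{t\ge0}S(t)\cB
\]
is compact and invariant, and it attracts $\cB$, hence all of $\cX$.

On $\cB$ the coefficient $a$ in \eqref{contr} is bounded, and $V\times H$ is compactly embedded in $V'\times V'$. Hence there are $L>0$ and an orthogonal projection $\Pi$ of finite rank $n$ in $\cH$ such that the difference $w$ of any two trajectories in $\cB$ satisfies
\begin{equation}\label{squeeze}
\ddt|w|^2+2|w|^2\le L|\Pi w|^2.
\end{equation}

\begin{lemma}\label{le:cover}
Choose $T_*>0$ with $e^{2T_*}/16\ge LnT_*/2+2$, and let $N_*=5e^{LnT_*/2}$. If $E\subset\cB$ has diameter at most $\eps$, then $S(T_*)E$ is a union of at most $N_*$ sets of diameter at most $\eps/2$.
\end{lemma}

\begin{proof}
For any finite family $b_i\in\cH$, with $w_{ij}=b_i-b_j$, we have
\begin{equation}\label{gauss}
\sum_{i,j}|\Pi w_{ij}|^2e^{-|w_{ij}|^2}\le\frac n2\sum_{i,j}e^{-|w_{ij}|^2}.
\end{equation}
To see this, let $\Xi$ be a standard Gaussian vector in a finite-dimensional space containing the $b_i$ and the range of $\Pi$. Then $e^{-|w|^2}=\mathbb E\,e^{\mathrm i\sqrt2\,\Xi\cdot w}$ in that space. Applying minus the Laplacian in the directions of $\Pi$ gives
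\[
\big(2n-4|\Pi w|^2\big)e^{-|w|^2}=2\,\mathbb E\big[|\Pi\Xi|^2e^{\mathrm i\sqrt2\,\Xi\cdot w}\big].
\]
Summed over $w=w_{ij}$, the right-hand side is $2\,\mathbb E\big[|\Pi\Xi|^2\,|\sum_je^{\mathrm i\sqrt2\,\Xi\cdot b_j}|^2\big]\ge0$. This proves \eqref{gauss}.

Let $z_1,\dots,z_N\in E$ have images under $S(T_*)$ at mutual distances greater than $\eps/4$. Put $b_i(t)=\eps^{-1}e^tS(t)z_i$ and $F(t)=\sum_{i,j}e^{-|w_{ij}(t)|^2}$. By \eqref{squeeze}, $\ddt|w_{ij}|^2\le L|\Pi w_{ij}|^2$. So \eqref{gauss} gives $F'\ge-\frac{Ln}2F$. Since $F(0)\ge N^2/e$,
\[
N^2e^{-1-LnT_*/2}\le F(T_*)\le N+N^2e^{-2-LnT_*/2}.
\]
Thus $N\le N_*$. The balls of radius $\eps/4$ around the images of a maximal such family cover $S(T_*)E$.
\end{proof}

We conclude by the usual construction \cite{EFNT}. Let $\mathcal S=S(T_*)$, and let $D$ be the diameter of $\cB$. By Lemma \ref{le:cover}, $\mathcal S^j\cB$ contains a $2^{-j}D$-net $E_j$ with at most $N_*^j$ points. Set
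\[
\cM_0=\overline{\bigcup_{i,j\ge0}\mathcal S^iE_j},\qquad\cM=\bigcup_{0\le t\le T_*}S(t)\cM_0.
\]
For each $l$, the points with $i+j\ge l$ lie in $\mathcal S^l\cB$, and there are at most $l^2N_*^l$ others. Hence $\cM_0$ has fractal dimension at most $\log_2N_*$ in $\cH$. By Lipschitz continuity, $\cM$ is compact and has dimension at most $1+\log_2N_*$. It is positively invariant because $\mathcal S\cM_0\subset\cM_0$. For $t\ge jT_*$, the set $S(t)\cB\subset\mathcal S^j\cB$ lies within $2^{-j}D$ of $\cM$. This proves \eqref{expattr} and the inclusion $\cA\subset\cM$.\qed

\section{Proof of Theorem \ref{th:pos}}\label{sec:pos}

By \eqref{univ}, $|\sigma_\Omega'|\le Q(1/t)\sigma_\Omega$. So either $\sigma\equiv0$, or $\sigma_\Omega(t)>0$ for all $t>0$. Let $\tau\le1$ and $t\ge3\tau$. Apply (T4) twice, and use $\sigma_\Omega'\le\ku\sigma_\Omega$ in between:
\[
\max_{\overline\Omega}\sigma(t)\le Q\,\sigma_\Omega(t+\tau)\le Q\,\sigma_\Omega(t-\tau)\le Q\min_{\overline\Omega}\sigma(t),\qquad Q=Q(1/\tau).
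\]
This gives the first bound in \eqref{lower}, and a positive lower bound on compact subintervals of $(0,\infty)$. For $t\ge1$ we now have $\sigma\le C_0\sigma_\Omega$, so
\begin{equation}\label{logi}
\sigma_\Omega'\ge\kl\sigma_\Omega-\hu C_0\sigma_\Omega^2.
\end{equation}
Integrating the resulting linear inequality for $1/\sigma_\Omega$ gives
\[
\frac1{\sigma_\Omega(t)}\le\frac{e^{-\kl(t-1)}}{\sigma_\Omega(1)}+\frac{\hu C_0}{\kl}.
\]
Since $\min\sigma\ge\sigma_\Omega/C_0$, part (a) follows.

The first bound in \eqref{lower} extends to $\cB$ by closure, so \eqref{logi} holds along all trajectories in $\cB$. Put $\kappa_0=\kl/(2\hu C_0)$. Then $\sigma_\Omega'\ge\kl\sigma_\Omega/2$ whenever $\sigma_\Omega\le\kappa_0$. The compact set $\cB_+=\cB\cap\{\sigma_\Omega\ge\kappa_0\}$ is therefore positively invariant, and every solution with $\sigma\not\equiv0$ enters it. Hence $\cA_+=\bigcap_{t\ge0}S(t)\cB_+$ is a nonempty compact invariant set attracting these solutions. On it, $\sigma\ge\kappa_0/C_0$; we decrease $\delta$ if necessary.

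The set $\cA_0$ is nonempty because solutions with $\sigma_0=0$ have $\sigma\equiv0$. The set $\cX$ is convex, and $S(t)$ is continuous along its segments. So $\cA=\bigcap_{t\ge1}\overline{S(t)\cX}$ is a nested intersection of compact connected sets, and is connected. It therefore cannot equal the disjoint union $\cA_0\cup\cA_+$.

Take a complete trajectory in $\cA$ through any other point. It tends to $\cA_+$ as $t\to\infty$. It cannot lie in $\cB_+$ at all times, so $\sigma_\Omega<\kappa_0$ on some half-line $(-\infty,t_1]$. There $\sigma_\Omega'\ge\kl\sigma_\Omega/2$, whence $\sigma_\Omega\to0$ as $t\to-\infty$. By compactness, the trajectory tends to $\cA_0$ backward in time.\qed

\end{document}
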